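\documentclass[preprint,12pt,authoryear]{elsarticle}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathscr L}
\newcommand{\HS}{{\rm HS}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\dimB}{{\rm dim}_B}
\newcommand{\dimH}{{\rm dim}_H}
\newcommand{\e}{{\rm e}}

\begin{document}

\begin{frontmatter}

\title{The optimal constant in Ma\~n\'e's dimension bound in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact negatively invariant set for a $C^1$ map in a real
Banach space. Suppose that on $K$ the derivative has norm at most $D$,
where $D>1$, and sends the unit ball to within $\lambda<1$ of an
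$n$-dimensional subspace. We show that the upper box-counting dimension
of $K$ is at most $\delta(D,\lambda)\,n$ for an explicit constant
$\delta(D,\lambda)$, and we construct invariant sets of dimension
$\delta(D,\lambda)\,n-O(\sqrt n)$. Thus the constant is optimal for all
$D$ and $\lambda$. It is strictly larger than the constant for Hilbert
spaces.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Most proofs that an attractor is finite-dimensional start from the fact
that the linearised dynamics contracts all but finitely many directions.
This paper determines how much that fact says about the dimension when
the phase space is an arbitrary Banach space.

Mallet-Paret (1976), in Hilbert spaces, and Ma\~n\'e (1981), in Banach
spaces, proved that a compact set $K$ with $f(K)\supseteq K$ is
finite-dimensional when $Df$ is a compact perturbation of a contraction.
Carvalho, Langa, \& Robinson (2010) sharpened Ma\~n\'e's estimate. To
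state their result, let $B$ be the closed unit ball of a real Banach
space $X$, let $\dist$ be the Hausdorff semi-distance, and let
$\nu_\lambda(T)$ be the least dimension of a subspace $Z$ with
$\dist(TB,T(B\cap Z))<\lambda$. If $\|Df(x)\|\le D$ and
$\nu_\lambda(Df(x))\le n$ on $K$, where $\lambda<1/2$, their bound is
\begin{equation}\label{CLR}
\dimB(K)\le n\,\frac{\log((n+1)D/\lambda)}{-\log(2\lambda)}.
\end{equation}
The proof covers $Df(x)B$ by small balls and iterates. If the balls are
counted by the usual volume argument, the same proof gives
\begin{equation}\label{onestep}
\dimB(K)\le n\inf_{0<\sigma<1-\lambda}
\frac{\log(1+2D/\sigma)}{-\log(\lambda+\sigma)}.
\end{equation}
For later work based on iterated coverings see Carvalho, Cunha, Langa,
\& Robinson (2022), Hu \& Caraballo (2023), and the surveys of Zelik
(2022) and Czaja \& Sonner (2025).

In Hilbert spaces it is better to follow volumes. The method of Douady
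\& Oesterl\'e (1980) and Constantin \& Foias (1985) gives the same bound
for the box-counting dimension as for the Hausdorff dimension (Hunt,
1996, in $\R^N$; Gelfert, 2003; Chepyzhov \& Ilyin, 2004). With the data
above this bound is
\begin{equation}\label{hilbert}
\dimB(K)\le n\,\frac{\log(D/\lambda)}{-\log\lambda}.
\end{equation}
Thieullen (1992) extended estimates by the Lyapunov dimension to Banach
spaces. These involve the asymptotic behaviour of long products of
derivatives, and so leave the question of what can be deduced from $n$,
$D$, and $\lambda$. In particular, does \eqref{hilbert} hold in every
Banach space?

We show that it does not, and find what replaces it. For
$0<\lambda<1\le D$ set
\begin{equation}\label{delta}
\delta(D,\lambda)=\inf_{\lambda<s<1}\ \frac{1}{-2\log s}\,
\log\frac{D^2-\lambda^2}{s^2-\lambda^2}.
\end{equation}
Our main result, Theorem \ref{main}, is that
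$$
\dimB(K)\le\delta(D,\lambda)\,n
$$
in every real Banach space. It holds for all $\lambda<1$, and under a
weaker hypothesis than $\nu_\lambda\le n$. Conversely, for every $D>1$
and $0<\lambda<1$, Theorem \ref{sharp} provides invariant sets with
$\nu_\lambda\le n$ whose Hausdorff dimension is at least
$\delta(D,\lambda)n-C\sqrt n$. For example, if $D=2$ and $\lambda=1/4$
then \eqref{CLR} gives $(3+\log_2(n+1))n$, \eqref{onestep} gives about
$3.54n$, and the optimal bound is about $1.99n$. The Hilbert space
bound is $1.5n$.

We recall that if $N_X(K,\epsilon)$ is the least number of closed balls
of radius $\epsilon$ that cover $K$, then
$$
\dimB(K)=\limsup_{\epsilon\to0}\frac{\log N_X(K,\epsilon)}{-\log\epsilon}.
$$
One may equally use sets of diameter at most $\epsilon$, and the
Hausdorff dimension satisfies $\dimH(K)\le\dimB(K)$ (Falconer, 2003).

The nonlinear part of our argument is contained in the next lemma. As in
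the work of Hunt and of Chepyzhov \& Ilyin, the radius of the covering
balls is allowed to depend on the point.

\begin{lemma}\label{iterate}
Let $K'\subseteq K$ be compact subsets of $X$, and let $g$ be $C^1$ in a
neighbourhood of $K'$, with $g(K')\supseteq K$. Let $0<d<t$ and $\eta>0$
satisfy
\begin{equation}\label{eta}
\eta\,4^t\sum_{l\ge3}2^{-l(t-d)}\le1.
\end{equation}
If for each $x\in K'$ there is an integer $l=l(x)\ge3$ with
$N_X(Dg(x)B,2^{-l})\le\eta2^{ld}$, then $\dimB(K)\le t$.
\end{lemma}

\begin{proof}
Cover $K'$ by finitely many balls $B_X(x_i,\rho_i)$, $x_i\in K'$, such
that $g$ is defined and $\|Dg-Dg(x_i)\|\le2^{-l(x_i)}$ on
$B_X(x_i,2\rho_i)$. Let $\rho_0=\min\rho_i$ and $L=\max l(x_i)$, and let
$K'_l$ be the part of $K'$ covered by the balls with $l(x_i)=l$.

Suppose that $A\subseteq K'_l$ has diameter at most $\rho\le\rho_0$ and
that $y\in A$. Then $A\subseteq B_X(x_i,2\rho_i)$ for some $i$ with
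$l(x_i)=l$, and by the mean value inequality
$$
g(A)\subseteq g(y)+\rho\,Dg(x_i)B+2^{-l}\rho B.
$$
So $g(A)$ is covered by at most $\eta2^{ld}$ sets of diameter at most
$2^{2-l}\rho$. Let $M(\epsilon)$ be the least number of sets of diameter
at most $\epsilon$ that cover $K$. Since the sets $g(K'_l)$ cover $K$,
\begin{equation}\label{recursion}
M(\epsilon)\le\sum_{l=3}^L\eta2^{ld}M(2^{l-2}\epsilon)
\qquad\text{for }\epsilon\le\epsilon_1:=2^{2-L}\rho_0.
\end{equation}
Choose $C$ such that $M(\epsilon)\le C\epsilon^{-t}$ on
$[\epsilon_1,\rho_0]$. If this inequality holds on $[\epsilon',\rho_0]$
for some $\epsilon'\le\epsilon_1$, then by \eqref{recursion} and
\eqref{eta} it holds on $[\epsilon'/2,\rho_0]$. Hence it holds on
$(0,\rho_0]$.
\end{proof}

We apply the lemma to a high iterate of $f$, so that the constants lost
in passing from volumes to coverings disappear. What matters is then the
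choice of volume. We measure a convex body by the smallest ellipsoid
that contains it. By John's theorem, a bound on an operator norm then
becomes a bound on the \emph{mean square} of certain singular values,
and \eqref{delta} follows from the arithmetic--geometric mean
inequality. This is done in Section \ref{Svol}. In Section \ref{Ssharp}
we reverse the process, using random rotations to turn mean square
bounds into bounds on operator norms. Section \ref{Scor} contains some
consequences, including a sharp criterion that uses several
approximating subspaces at once.

\section{Volumes and coverings in Banach spaces}\label{Svol}

Unless we say otherwise, $X$ is real. We write $\LL(X)$ for the bounded
linear maps on $X$, $|\cdot|$ for the Euclidean norm on $\R^m$, $B_2^m$
for its closed unit ball, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt
norm of a matrix. The Kolmogorov widths of $T\in\LL(X)$ are
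$$
w_k(T)=\inf\{\dist(TB,F):\ F\text{ a subspace of }X,\ \dim F\le k\}.
$$
Thus $w_0(T)=\|T\|$. Taking $F=TZ$ shows that $\nu_\lambda(T)\le n$
implies $w_n(T)<\lambda$.

\subsection{Minimal ellipsoids and the growth of volumes}

For a bounded symmetric convex set $C\subset\R^m$ define
$$
J(C)=\inf\{|\det S|:\ S\in\LL(\R^m),\ C\subseteq SB_2^m\}.
$$
Then $J(C)=J(\overline C)$, $J(C)>0$ if and only if $C$ spans $\R^m$,
and $J(RC)=|\det R|\,J(C)$ for invertible $R$. We use the theorem of
John (1948) in the following form (see also Ball, 1997).

\begin{theorem}[John]\label{john}
Let $C\subset\R^m$ be compact, convex, and symmetric, with non-empty
interior. The infimum defining $J(C)$ is attained at some $S$, and there
are finitely many unit vectors $u_i$ and numbers $c_i>0$ such that
$$
Su_i\in C,\qquad\sum_ic_i\,u_iu_i^{\top}=I,\qquad\sum_ic_i=m.
$$
Moreover $m^{-1/2}SB_2^m\subseteq C$.
\end{theorem}

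For $T\in\LL(X)$ and an integer $m\ge1$ we set
$$
\omega_m(T)=\sup_Q\frac{J(QTB)}{J(QB)},
$$
where $Q$ ranges over the bounded linear surjections $X\to\R^m$. We put
$\omega_m(T)=0$ if $\dim X<m$, and $\omega_0(T)=1$. For $d=m+\theta$
with $0<\theta<1$ we set
$\omega_d=\omega_m^{1-\theta}\omega_{m+1}^\theta$. Other notions of
volume growth in Banach spaces are in use (see Blumenthal \& Young,
2017), and volumes defined by extremal ellipsoids are familiar in
Finsler geometry (Ivanov, 2009).

Clearly $\omega_d(T)\le\|T\|^d$. We also have
\begin{equation}\label{submult}
\omega_d(T_1T_2)\le\omega_d(T_1)\,\omega_d(T_2).
\end{equation}
It is enough to check this for $d=m$. If $QT_1$ is not surjective then
$J(QT_1T_2B)=0$. Otherwise
$$
J(QT_1T_2B)\le\omega_m(T_2)J(QT_1B)\le\omega_m(T_2)\omega_m(T_1)J(QB).
$$

\subsection{Volumes in terms of widths}

The next lemma is the reason for our choice of $J$. The use of contact
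points in its proof goes back to the classical estimate of the
$2$-summing norm of the identity (see Pisier, 1989).

\begin{lemma}\label{tails}
Let $T\in\LL(X)$, and let $Q:X\to\R^m$ be a bounded linear map such that
$QT$ is surjective. Then there are $\sigma_1\ge\dots\ge\sigma_m>0$ with
$$
\frac{J(QTB)}{J(QB)}=\sigma_1\cdots\sigma_m\qquad\text{and}\qquad
\sum_{j>k}\sigma_j^2\le m\,w_k(T)^2\quad\text{for all }k\ge0.
$$
\end{lemma}

\begin{proof}
After composing $Q$ with an invertible matrix we may assume that
$QB\subseteq B_2^m$ and $J(QB)=1$. Apply Theorem \ref{john} to
$C=\overline{QTB}$, and let $\sigma_j$ be the singular values of the
resulting matrix $S$. Their product is $J(QTB)$.

Let $k<m$, let $F\subseteq X$ have dimension at most $k$, and let $P$ be
the orthogonal projection of $\R^m$ onto $(QF)^\perp$. The map $PQ$ has
norm at most one and vanishes on $F$, so $|Py|\le\dist(TB,F)$ for all
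$y\in C$. Therefore
$$
\|PS\|_\HS^2=\sum_ic_i|PSu_i|^2\le m\,\dist(TB,F)^2.
$$
On the other hand, $\|PS\|_\HS^2=\sum_j\sigma_j^2|Pv_j|^2$, where the
$v_j$ are orthonormal eigenvectors of $SS^\top$. The numbers $|Pv_j|^2$
lie in $[0,1]$ and their sum is ${\rm rank}\,P\ge m-k$. Hence
$\|PS\|_\HS^2\ge\sum_{j>k}\sigma_j^2$, and it remains to take the
infimum over $F$.
\end{proof}

\begin{proposition}\label{volume}
Suppose that $\|T\|\le D$ and $w_n(T)\le\lambda$, and let
$0<\lambda<s\le D$. Then for every $d\ge0$,
$$
\omega_d(T)\le\left(\frac{D^2-\lambda^2}{s^2-\lambda^2}\right)^{n/2}s^d.
$$
\end{proposition}

\begin{proof}
The logarithm of the right-hand side is affine in $d$, and the case
$d=0$ is clear. So we may assume that $d=m$ is a positive integer. Put
$$
b=s^2,\qquad a=s^2\,\frac{D^2-\lambda^2}{s^2-\lambda^2}\ge b,
$$
and let $a_j=a$ for $j\le n$ and $a_j=b$ for $j>n$. With $Q$ and
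$\sigma_j$ as in Lemma \ref{tails},
$$
\sum_{j=1}^m\frac{\sigma_j^2}{a_j}
=\frac1a\sum_{j=1}^m\sigma_j^2
+\left(\frac1b-\frac1a\right)\sum_{j>n}\sigma_j^2
\le m\left(\frac{D^2-\lambda^2}{a}+\frac{\lambda^2}{b}\right)=m.
$$
By the arithmetic--geometric mean inequality,
$\prod_{j\le m}\sigma_j^2\le\prod_{j\le m}a_j\le(a/b)^nb^m$. Maps $Q$
for which $QT$ is not surjective contribute nothing to $\omega_m(T)$, so
the proof is complete.
\end{proof}

\subsection{Coverings of $TB$ in terms of volumes}

We now pass from volumes to coverings. Any constant that depends only on
$d$ will do here. The triangular determinant in the proof is a standard
device from Pietsch's theory of $s$-numbers; see Ullrich (2024).

\begin{lemma}\label{cover}
For each $d>0$ there is a constant $c_d$ with the following property. If
$T\in\LL(X)$ and $\omega_d(T)<\eta$, then
$N_X(TB,2^{-l})\le c_d\,\eta\,2^{ld}$ for some integer $l$.
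\end{lemma}

\begin{proof}
We write $c$ for constants that depend only on $d$. It suffices to find
$r>0$ with $N_X(TB,r)\,r^d\le c\eta$, since we can then choose $l$ with
$r\le2^{-l}<2r$. Write $d=m+\theta$, where $m\ge0$ is an integer and
$0<\theta\le1$.

Start with $V_0=\{0\}$. For $j=1,\dots,m+1$ let
$\gamma_j=\dist(TB,V_{j-1})$, choose $y_j\in TB$ with
$\dist(y_j,V_{j-1})\ge\gamma_j/2$, and set $V_j=V_{j-1}+\R y_j$. If some
$\gamma_j$ vanishes, then $TB$ is a bounded subset of a space of
dimension at most $m<d$, and $N_X(TB,r)r^d\to0$ as $r\to0$. So assume
that $\gamma_1\ge\dots\ge\gamma_{m+1}>0$.

By the Hahn--Banach theorem there are $\phi_j\in X^*$ of norm one that
vanish on $V_{j-1}$ and satisfy $\phi_j(y_j)=\dist(y_j,V_{j-1})$. For
$1\le k\le m+1$ let $Q=(\phi_1,\dots,\phi_k)$. The matrix with columns
$Qy_1,\dots,Qy_k$ is triangular, with determinant at least
$2^{-k}\gamma_1\cdots\gamma_k$. Thus $Q$ is surjective, and Hadamard's
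inequality shows that $J(QTB)\ge2^{-k}\gamma_1\cdots\gamma_k$. Since
$QB\subseteq\sqrt k\,B_2^k$, we obtain
\begin{equation}\label{gammas}
\gamma_1\cdots\gamma_k\le(2\sqrt k)^k\,\omega_k(T).
\end{equation}

Subtracting from $y_j$ a nearest point of $V_{j-1}$ and normalising
gives a unit vector $e_j\in V_j$ with $\phi_j(e_j)=1$. Given $y\in TB$,
choose $v=\sum_{j\le m}z_je_j\in V_m$ with $\|y-v\|\le\gamma_{m+1}$.
Since $|\phi_j(y)|\le\gamma_j$,
$$
\Bigl|z_j+\sum_{i>j}z_i\phi_j(e_i)\Bigr|=|\phi_j(v)|\le2\gamma_j,
$$
and downward induction on $j$ gives $|z_j|\le2^{m-j+1}\gamma_j$.
Rounding each $z_j$ towards zero to a multiple of $\gamma_{m+1}/(m+1)$
moves $v$ by at most $\gamma_{m+1}$. So with $r=2\gamma_{m+1}$ we have
$N_X(TB,r)\le c\prod_{j\le m}(\gamma_j/\gamma_{m+1})$, and by
\eqref{gammas}
\[
N_X(TB,r)\,r^d\le c\,(\gamma_1\cdots\gamma_m)^{1-\theta}
(\gamma_1\cdots\gamma_{m+1})^\theta\le c\,\omega_d(T).\qedhere
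\]
\end{proof}

\subsection{Bounds on the dimension}

For the rest of this section $U\subseteq X$ is open, $f:U\to X$ is
continuously differentiable, and $K\subset U$ is a non-empty compact set
with $f(K)\supseteq K$. Since orbits may leave $K$, we set $K_0=K$ and
$K_{k+1}=K\cap f^{-1}(K_k)$. Each $K_k$ is compact, $f^k$ is $C^1$ in a
neighbourhood of $K_k$, and $f^k(K_k)=K$.

The following is the form that we need of the volume contraction
principle discussed in the introduction.

\begin{proposition}\label{contraction}
If $\sup_{x\in K_k}\omega_d(Df^k(x))<1$ for some $k\ge1$ and $d>0$, then
$\dimB(K)\le d$.
\end{proposition}

\begin{proof}
Fix $t>d$, and choose $0<\eta\le8^{-d}$ satisfying \eqref{eta}. If
$x\in K_{jk}$ then $f^{ik}(x)\in K_k$ for $0\le i<j$. So by
\eqref{submult} there is a $j$ such that
$\omega_d(Df^{jk}(x))<\eta/c_d$ for all $x\in K_{jk}$. For each such
$x$, Lemma \ref{cover} gives an integer $l$ with
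$$
1\le N_X(Df^{jk}(x)B,2^{-l})\le\eta2^{ld},
$$
and this forces $l\ge3$. Lemma \ref{iterate}, with $g=f^{jk}$ and
$K'=K_{jk}$, yields $\dimB(K)\le t$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a real Banach space, $U\subseteq X$ an open set, $f:U\to X$ a
$C^1$ map, and $K\subset U$ a compact set with $f(K)\supseteq K$. Let
$n\ge1$ and $0<\lambda<1\le D$, and suppose that
\begin{equation}\label{hyp}
\|Df(x)\|\le D\quad\text{and}\quad w_n(Df(x))\le\lambda
\qquad\text{for all }x\in K.
\end{equation}
Then
$$
\dimB(K)\le\delta(D,\lambda)\,n,
$$
where $\delta(D,\lambda)$ is given by \eqref{delta}.
\end{theorem}

\begin{proof}
If $d>\delta(D,\lambda)n$, then there is an $s\in(\lambda,1)$ for which
the bound in Proposition \ref{volume} is less than one. Now apply
Proposition \ref{contraction} with $k=1$.
\end{proof}

A complex space can be regarded as a real one, and the theorem then
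holds with $2n$ in place of $n$ in the conclusion. If $\|Df\|<1$ on $K$
then Proposition \ref{contraction} gives $\dimB(K)=0$, so nothing is
lost by assuming that $D\ge1$. When $\lambda<1/2$, the choice
$s=2\lambda$ gives
\begin{equation}\label{simple}
\delta(D,\lambda)\le\frac{\log(D/(\sqrt3\,\lambda))}{-\log(2\lambda)},
\end{equation}
which already replaces the factor $n+1$ in \eqref{CLR} by $1/\sqrt3$.

\section{Optimality of the bound}\label{Ssharp}

The proof of Proposition \ref{volume} suggests that an extremal
derivative should be a matrix with two distinct singular values, whose
operator norm is close to their root mean square. We first construct
norms for which this happens.

\subsection{Norms adapted to random rotations}

In high dimensions a random rotation followed by a matrix $A$ stretches
a given vector by about $\|A\|_\HS/\sqrt m$ (cf.\ Cohen \& Newman, 1984,
and Haagerup \& Larsen, 2000). We need this for all vectors and all
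products from a finite family at once. The norms are then obtained by
the construction of Rota \& Strang (1960).

\begin{lemma}\label{renorm}
Let $\beta>0$, and let $A_1,\dots,A_q$ be real $m\times m$ matrices with
$\|A_i\|_\HS^2\le m$ and $|A_ix|^2\le\beta|x|^2$ for all $x$. Set
$$
\kappa=\exp\left(-\frac{\beta+\log q}{2\sqrt m}\right).
$$
Then there are an integer $p\ge1$, orthogonal matrices $O_t$, and norms
$\|\cdot\|_t$ on $\R^m$, indexed by $t\in\mathbb Z/p\mathbb Z$, such
that
$$
\|\kappa A_iO_tx\|_t\le\|x\|_{t-1}\qquad\text{for all }i,\ t,\text{ and }x.
$$
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector in $\R^m$, let $M=A_i^\top A_i$,
and let $Y=\langle Mg,g\rangle$. Since $|Mg|^2\le\beta Y$, Gaussian
integration by parts gives
$$
\E Y^{j+1}=({\rm tr}\,M)\,\E Y^j+2j\,\E\bigl(|Mg|^2Y^{j-1}\bigr)
\le(m+2j\beta)\,\E Y^j.
$$
Let $r=\lceil\sqrt m\,\rceil$. The vector $\xi=g/|g|$ is uniformly
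distributed on the sphere and independent of $|g|$, and
$\E|g|^{2r}\ge m^r$. Hence
$$
\E|A_i\xi|^{2r}\le\prod_{j=0}^{r-1}\left(1+\frac{2j\beta}m\right)
\le\e^{\beta r(r-1)/m}.
$$
Since $r-1<\sqrt m\le r$, it follows that
$$
\varrho:=\sum_{i=1}^q\E|\kappa A_i\xi|^{2r}
\le q\,\kappa^{2r}\e^{\beta r(r-1)/m}<1.
$$

Choose $p$ with $m^r\varrho^p<1$. Let $O_1,\dots,O_p$ be independent
Haar-distributed orthogonal matrices, and consider the $q^p$ products
$$
W=(\kappa A_{i_p}O_p)\cdots(\kappa A_{i_1}O_1).
$$
For a fixed vector $v$, $O_tv$ has the same distribution as $|v|\xi$. By
successive conditioning,
$\E|We|^{2r}=\prod_t\E|\kappa A_{i_t}\xi|^{2r}$ for each unit vector
$e$. Moreover $\|W\|_\HS^{2r}\le m^{r-1}\sum_j|We_j|^{2r}$, where
$(e_j)$ is the standard basis. Summing over $(i_1,\dots,i_p)$,
$$
\E\sum_W\|W\|_\HS^{2r}\le m^r\varrho^p<1.
$$
We can therefore fix $O_1,\dots,O_p$ so that every such $W$ is a
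Euclidean contraction.

Extend the sequence $O_t$ periodically, and define
$$
\|x\|_t=\sup_{k\ge0}\ \max_{i_1,\dots,i_k}
\bigl|(\kappa A_{i_k}O_{t+k})\cdots(\kappa A_{i_1}O_{t+1})x\bigr|,
$$
where the term with $k=0$ is $|x|$. Each product here consists of blocks
of the form $W$ and fewer than $2p$ other factors, so the supremum is
finite. It defines a norm that depends only on $t$ modulo $p$. Every
term in the supremum for $\|\kappa A_iO_tx\|_t$ also occurs in that for
$\|x\|_{t-1}$, which gives the required inequality.
\end{proof}

\subsection{Invariant sets of nearly maximal dimension}

Linear maps that expand $m$-dimensional volume can be realised as
derivatives on an invariant set of dimension close to $m$. The
construction is a generalised baker's map (cf.\ Farmer, Ott, \& Yorke,
1983), and is given in the appendix.

\begin{lemma}\label{baker}
Let $X$ be a finite-dimensional real normed space and let
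$T_1,\dots,T_p\in\LL(X)$. Suppose that $T_p\cdots T_1$ maps a subspace
$E$ of dimension $m\ge1$ to itself, with determinant on $E$ of modulus
greater than one. Then there are $\zeta\in(0,1)$, a $C^\infty$ map
$f:X\to X$, and a compact set $K$ such that $f(K)=K$, $\dimH(K)>m-1$,
and $Df(x)\in\{\zeta T_1,\dots,\zeta T_p\}$ for all $x\in K$.
\end{lemma}

\begin{theorem}\label{sharp}
Let $0<\lambda<1<D$. There is a constant $C=C(D,\lambda)$ with the
following property. For every $n\ge1$ there exist a finite-dimensional
real Banach space $X$, a $C^\infty$ map $f:X\to X$, and a compact set
$K$ with $f(K)=K$, such that
$$
\|Df(x)\|\le D\quad\text{and}\quad\nu_\lambda(Df(x))\le n
\qquad\text{for all }x\in K
$$
(so that \eqref{hyp} holds), and
$$
\dimB(K)\ge\dimH(K)\ge\delta(D,\lambda)\,n-C\sqrt n.
$$
\end{theorem}

\begin{proof}
Write $\delta=\delta(D,\lambda)$. Since $D>1$, the expression in
\eqref{delta} tends to infinity at both ends of $(\lambda,1)$, so the
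infimum is attained at some $s_*$. The function
$$
\psi(u)=\log(D^2-\lambda^2)-\log(u-\lambda^2)+\delta\log u
$$
is non-negative on $(\lambda^2,1)$ and vanishes at $u_*=s_*^2$. Hence
$\psi'(u_*)=0$, that is,
\begin{equation}\label{critical}
\delta=\frac{u_*}{u_*-\lambda^2}>\frac1{1-\lambda^2}.
\end{equation}
For $\tau>1$ put
$$
a(\tau)=\tau(D^2-\lambda^2),\quad b(\tau)=\frac{\lambda^2\tau}{\tau-1},
\quad\Phi(\tau)=\log a(\tau)+(\tau-1)\log b(\tau).
$$
By \eqref{critical}, $b(\delta)=u_*$ and $\Phi(\delta)=\psi(u_*)=0$.
Also $\Phi'(\tau)=\log b(\tau)$, so $\Phi'(\delta)<0$. Thus there are
$c>0$ and $\tau_0\in(1,\delta)$ such that $\Phi(\tau)\ge c(\delta-\tau)$
on $[\tau_0,\delta]$.

Let $\beta=\max\{\delta,\tau_0/(\tau_0-1)\}$, choose $C_0$ with
$cC_0>(\beta+\log3)\sqrt\delta$, and set
$$
m=\lfloor\delta n-C_0\sqrt n\rfloor,\qquad\tau=m/n.
$$
We may assume that $\tau\ge\tau_0$, since the finitely many other values
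of $n$ are dealt with by taking $f=0$ and $K=\{0\}$ and increasing $C$.
Consider the $m\times m$ matrices
$$
A'={\rm diag}\bigl(\sqrt{a(\tau)}\,I_n,\,0\bigr),\qquad
A''={\rm diag}\bigl(0,\,\sqrt{b(\tau)}\,I_{m-n}\bigr),\qquad A=A'+A''.
$$
We have $\|A'\|_\HS^2=m(D^2-\lambda^2)$, $\|A''\|_\HS^2=m\lambda^2$, and
$\|A\|_\HS^2=mD^2$. Also $a(\tau)/D^2\le\beta$ and
$b(\tau)/\lambda^2\le\beta$. So Lemma \ref{renorm} applies to the three
matrices $A/D$, $A'/D$, and $A''/\lambda$. Write
$E_t=(\R^m,\|\cdot\|_t)$. As maps from $E_{t-1}$ to $E_t$,
\begin{equation}\label{three}
\|\kappa AO_t\|\le D,\qquad\|\kappa A'O_t\|\le D,\qquad
\|\kappa A''O_t\|\le\lambda.
\end{equation}
Furthermore,
\begin{equation}\label{expands}
\begin{split}
2\log\det(\kappa A)&=n\Phi(\tau)-(\beta+\log3)\sqrt m\\
&\ge\bigl(cC_0-(\beta+\log3)\sqrt\delta\,\bigr)\sqrt n>0.
\end{split}
\end{equation}

Let $F_t\subset E_t$ be the range of $A'$, which has dimension $n$. Let
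$Z_t$ be a separate copy of $F_t$, with isometry $\iota_t:Z_t\to F_t$.
Take $X$ to be the $\ell^1$-sum of all the $E_t$ and all the $Z_t$,
$t\in\mathbb Z/p\mathbb Z$. For $x\in X$ with components $y_t\in E_t$
and $z_t\in Z_t$, define
$$
T_tx=\kappa AO_ty_{t-1}+D\,\iota_tz_t\ \in E_t\subset X.
$$
By \eqref{three}, $\|T_t\|\le D$. If $x\in B$ then
$$
T_tx=\bigl(\kappa A'O_ty_{t-1}+D\,\iota_tz_t\bigr)+\kappa A''O_ty_{t-1}.
$$
The first term lies in $F_t$ and has norm at most $D$, so it belongs to
$T_t(B\cap Z_t)$. The second has norm at most $\lambda$. Consequently
$\nu_\lambda(\zeta T_t)\le n$ for every $\zeta\in(0,1)$.

Finally, $T_p\cdots T_1$ maps $E_0$ to itself, with determinant of
modulus $\det(\kappa A)^p$, which exceeds one by \eqref{expands}. Lemma
\ref{baker} provides $f$ and $K$ with
$\dimH(K)>m-1\ge\delta n-C_0\sqrt n-2$.
\end{proof}

\section{Corollaries \& Applications}\label{Scor}

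In the upper bounds below, $X$, $f$, and $K$ are as in the first
sentence of Theorem \ref{main}.

\subsection{Failure of the Hilbert space bound}

\begin{corollary}
For all $0<\lambda<1<D$ and all sufficiently large $n$, the bound
\eqref{hilbert} fails in some finite-dimensional Banach space. No
absolute constant multiple of it is valid in all Banach spaces for all
such $D$ and $\lambda$.
\end{corollary}

\begin{proof}
Since $\lambda<s_*<1<D$ we have
$(D^2-\lambda^2)/(s_*^2-\lambda^2)>D^2/s_*^2$, and so
$$
\delta(D,\lambda)>\frac{\log(D/s_*)}{-\log s_*}
>\frac{\log(D/\lambda)}{-\log\lambda}.
$$
For $D=1/\lambda$ the right-hand side equals $2$, while
$\delta(D,\lambda)\to\infty$ as $\lambda\to1$ by \eqref{critical}. Both
claims now follow from Theorem \ref{sharp}.
\end{proof}

\subsection{When several widths are known}

In a Hilbert space the widths of a compact operator are its singular
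values, and volume contraction is decided by their product. In a Banach
space the squared widths should instead be read as normalised tail sums
of squared singular values.

\begin{corollary}
Let $a_1\ge\dots\ge a_q>0$, set
$\lambda_k=\sqrt{(a_{k+1}+\dots+a_q)/q}$, and consider the condition
\begin{equation}\label{several}
w_{kn}(Df(x))\le\lambda_k\qquad\text{for all }x\in K,\ 0\le k<q.
\end{equation}
If $a_1\cdots a_q<1$, then \eqref{several} implies that
$\dimB(K)\le qn$. If $a_1\cdots a_q>1$, then for every sufficiently
large $n$ there is a compact invariant set of a smooth map on a
finite-dimensional Banach space that satisfies \eqref{several} and has
$\dimH(K)>qn$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{tails} with $T=Df(x)$ and $m=qn$. With the convention
$1/a_0=0$, summation by parts gives
\begin{align*}
\sum_{j=1}^m\frac{\sigma_j^2}{a_{\lceil j/n\rceil}}
&=\sum_{k=0}^{q-1}\left(\frac1{a_{k+1}}-\frac1{a_k}\right)
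\sum_{j>kn}\sigma_j^2\\
&\le n\sum_{k=0}^{q-1}\left(\frac1{a_{k+1}}-\frac1{a_k}\right)
\sum_{i>k}a_i=m.
\end{align*}
Hence $\omega_m(Df(x))^2\le(a_1\cdots a_q)^n$, and the first claim
follows from Proposition \ref{contraction}.

For the second claim take $m=qn+1$. Let $A$ be the diagonal matrix whose
entries are, in order, the numbers $\sqrt{na_i/(n+1)}$, each repeated
$n$ times except for the last, which is repeated $n+1$ times. Let
$A^{(k)}$ be obtained from $A$ by replacing the first $kn$ diagonal
entries by zero. The $q$ matrices $A^{(k)}/\lambda_k$ satisfy the
hypotheses of Lemma \ref{renorm} with $\beta=q$.

Let $X$ be the $\ell^1$-sum of the resulting spaces
$E_t=(\R^m,\|\cdot\|_t)$. Let $T_t$ act as
$\kappa AO_t:E_{t-1}\to E_t$ and vanish on the other summands. Since
$A-A^{(k)}$ has rank $kn$, we have $w_{kn}(T_t)\le\lambda_k$. As
$n\to\infty$, $\det(\kappa A)^{1/m}\to(a_1\cdots a_q)^{1/(2q)}>1$, so
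Lemma \ref{baker} applies when $n$ is large.
\end{proof}

\subsection{When $D$ is close to one}

Theorem \ref{sharp} excludes $D=1$, and there the answer is different.

\begin{corollary}\label{Done}
Assume \eqref{hyp}, and let $\epsilon=((1-\lambda)/2)^{n+1}$. If
$0<\theta\le1$ and $D^{n+\theta}(1-\epsilon)^\theta<1$, then
$\dimB(K)\le n+\theta$. In particular, $\dimB(K)\le n$ when $D=1$.
\end{corollary}

\begin{proof}
Define $v_m(T)$ in the same way as $\omega_m(T)$, but with Lebesgue
measure in place of $J$. As before, $v_m$ is submultiplicative and
$v_m(T)\le\|T\|^m$. The last part of Theorem \ref{john} gives
$\omega_m\le m^{m/2}v_m$.

Let $T=Df(x)$, let $Q:X\to\R^{n+1}$ be a bounded surjection, and let
$C=\overline{QB}$. Given $\lambda'\in(\lambda,1)$, choose $F$ with
$\dim F\le n$ and $\dist(TB,F)\le\lambda'$. There is a linear functional
$\phi$ on $\R^{n+1}$ that vanishes on $QF$ and has
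$\max_C\phi=\phi(z)=1$ for some $z\in C$. Since $D\ge1$,
$$
QTB\subseteq D\,(C\cap\{\phi\le\lambda'\}).
$$
The set $\frac{1+\lambda'}2z+\frac{1-\lambda'}2C$ lies in
$C\cap\{\phi\ge\lambda'\}$. Comparing volumes and letting
$\lambda'\to\lambda$ gives $v_{n+1}(T)\le D^{n+1}(1-\epsilon)$. So on
$K_k$ the quantity $\omega_{n+\theta}(Df^k)$ is at most a constant,
independent of $k$, times $[D^{n+\theta}(1-\epsilon)^\theta]^k$. Now use
Proposition \ref{contraction}.
\end{proof}

The bound for $D=1$ is attained by the identity map on a ball in $\R^n$.

\subsection{Compact perturbations of contractions and semilinear equations}

Suppose that each $Df(x)$, $x\in K$, is the sum of a compact map and a
map of norm less than one. Then $w_k(Df(x))<1$ for large $k$. Since
$|w_k(T)-w_k(T')|\le\|T-T'\|$, the sets $\{x:w_k(Df(x))<1-1/k\}$ form an
increasing open cover of $K$. Thus \eqref{hyp} holds for some $n$, $D$,
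and $\lambda<1$, and Theorem \ref{main} applies directly to $f$, with no
need to estimate the widths of an iterate.

In particular, let $\mathcal A$ be the global attractor of a semigroup
$S(t)$ on a real Banach space, with $f=S(1)$ of class $C^1$. Suppose
that $P$ is a projection of rank $n$ such that
$$
\|Df(x)\|\le D\quad\text{and}\quad\|(I-P)Df(x)\|\le\lambda
\qquad\text{for all }x\in\mathcal A,
$$
where $0<\lambda<1\le D$. Estimates of this kind for semilinear
parabolic equations are derived in Section 3.4 of Carvalho et al.\
(2010). Taking $F=PX$ shows that $w_n(Df(x))\le\lambda$, and so
$\dimB(\mathcal A)\le\delta(D,\lambda)n$. Note that
$\delta(D,\lambda)\le1+o(1)$ as $\lambda\to0$, by \eqref{simple}.

\section{Conclusion}

Let $\Delta(n,D,\lambda)$ be the supremum of $\dimB(K)$ over all real
Banach spaces, maps, and sets as in Theorem \ref{main}. We have shown
that $\Delta(n,1,\lambda)=n$, and that for $D>1$
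$$
\delta(D,\lambda)\,n-C(D,\lambda)\sqrt n\ \le\ \Delta(n,D,\lambda)\ \le\
\delta(D,\lambda)\,n.
$$
We have not found $\Delta(n,D,\lambda)$ for each individual $n$. Some
correction to the leading term is needed: for fixed $n$ and $\lambda$,
Corollary \ref{Done} gives $\Delta(n,D,\lambda)\to n$ as $D\downarrow1$,
whereas $\delta(D,\lambda)>1/(1-\lambda^2)$. We do not know whether
$\sqrt n$ is the true order of this correction.

\section*{Appendix: Baker's maps with prescribed derivatives}

\begin{proof}[Proof of Lemma \ref{baker}]
Choose $\zeta<1$ close to one so that the restriction $\Pi$ of
$\zeta^pT_p\cdots T_1$ to $E$ has no eigenvalue of modulus one, and
still has $|\det\Pi|>1$. From now on we write $T_t$ for $\zeta T_t$.

Decompose $E=\bigoplus_iV_i$ into invariant subspaces such that all
eigenvalues of $\Pi|_{V_i}$ have modulus $\e^{\chi_i}$, and give each
$V_i$ a Euclidean norm. With $m_i=\dim V_i$ we have $\chi_i\ne0$ and
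$\sum m_i\chi_i>0$. Fix $0<\epsilon<\min|\chi_i|$ so small that
\begin{equation}\label{small}
\sum_im_i\chi_i>m\epsilon\qquad\text{and}\qquad
\sum_is_i>m-1,\quad\text{where }
s_i=m_i\frac{|\chi_i|-\epsilon}{|\chi_i|+\epsilon}.
\end{equation}
For an integer $\ell\ge1$, let $G$ act on $V_i$ as $\Pi^{-\ell}$ if
$\chi_i>0$ and as $\Pi^\ell$ if $\chi_i<0$. Put
$\rho_i=\e^{-\ell(|\chi_i|-\epsilon)}$ and
$r_i=\e^{-\ell(|\chi_i|+\epsilon)}$. By the spectral radius formula, for
all large $\ell$
$$
r_i|x|\le|Gx|\le\tfrac15\rho_i|x|\qquad\text{for }x\in V_i.
$$

By comparison of volumes, the unit ball of $V_i$ contains a set
$\Sigma_i$ of $\lceil\rho_i^{-m_i}\rceil$ points at mutual distances at
least $\rho_i$. The compact set
$$
\Lambda_i=\Bigl\{\sum_{k\ge0}G^k\alpha_k:\ \alpha_k\in\Sigma_i\Bigr\}
$$
lies in the ball of radius $5/4$. It is therefore the union of the sets
$\alpha+G\Lambda_i$, $\alpha\in\Sigma_i$, and these are at mutual
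distances at least $\rho_i/2$. So two points whose digits first differ
at index $k$ are at least $\rho_ir_i^k/2$ apart.

Let $\mu_i$ be the measure on $\Lambda_i$ obtained by choosing the
digits independently and uniformly. A set of diameter less than
$\rho_ir_i^k/2$ has measure at most
$\rho_i^{m_i(k+1)}=r_i^{s_i(k+1)}$. Hence
$\mu_i(A)\le C({\rm diam}\,A)^{s_i}$ for all Borel sets $A$. The mass
distribution principle (Falconer, 2003), applied to the product of the
$\mu_i$, shows that $\Lambda=\sum_i\Lambda_i$ has
$\dimH(\Lambda)\ge\sum s_i>m-1$.

Let $\Sigma^u$ and $\Lambda^u$ be the sums of the $\Sigma_i$ and of the
$\Lambda_i$ with $\chi_i>0$. Define $\Sigma^s$ and $\Lambda^s$ similarly
using $\chi_i<0$, an empty sum being $\{0\}$. By \eqref{small},
$$
\lim_{\ell\to\infty}\frac1\ell\log\frac{\#\Sigma^u}{\#\Sigma^s}
\ge\sum_im_i\chi_i-m\epsilon>0.
$$
So we can fix a large $\ell$ for which there is a surjection
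$\pi:\Sigma^u\to\Sigma^s$. The set $\Lambda$ is the disjoint union of
the compact sets $\Lambda(\alpha)=\alpha+G\Lambda^u+\Lambda^s$,
$\alpha\in\Sigma^u$. The affine map
\begin{equation}\label{affine}
y\mapsto\Pi^\ell(y-\alpha)+\pi(\alpha)
\end{equation}
takes $\Lambda(\alpha)$ onto $\Lambda^u+\pi(\alpha)+G\Lambda^s$, and the
union of these images is $\Lambda$.

It remains to spread \eqref{affine} over $N=p\ell$ steps. Extend the
sequence $T_t$ periodically, and set $R_0=I$ and $R_j=T_j\cdots T_1$.
Since $R_N|_E=\Pi^\ell$, each $R_j$ with $j\le N$ is injective on $E$.
Choose $x_0=0$ and $x_1,\dots,x_{N-1}\in X$ so that the sets
$Y_j=x_j+R_j\Lambda$, $0\le j<N$, are disjoint, and let $K$ be their
union. Define
$$
f(x)=x_{j+1}+T_{j+1}(x-x_j)\qquad\text{near }Y_j,\quad0\le j<N-1,
$$
and, for each $\alpha\in\Sigma^u$,
$$
f(x)=T_N(x-x_{N-1})-\Pi^\ell\alpha+\pi(\alpha)
\qquad\text{near }x_{N-1}+R_{N-1}\Lambda(\alpha).
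$$
This prescribes affine maps near finitely many disjoint compact sets,
and smooth cut-off functions combine them into a $C^\infty$ map on $X$.
We have $f(Y_j)=Y_{j+1}$ for $j<N-1$, and $f(Y_{N-1})=\Lambda=Y_0$ by
\eqref{affine}. Thus $f(K)=K$, the derivative at each point of $K$ is
one of the $T_t$, and $\dimH(K)\ge\dimH(\Lambda)>m-1$.
\end{proof}

\section*{References}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Ball, K. (1997) An elementary introduction to modern convex geometry.
In \emph{Flavors of Geometry}, Cambridge University Press, 1--58.

Blumenthal, A. \& Young, L.-S. (2017) Entropy, volume growth and SRB
measures for Banach space mappings. \emph{Invent. Math.} 207, 833--893.

Carvalho, A.N., Cunha, A.C., Langa, J.A., \& Robinson, J.C. (2022)
Finite-dimensional negatively invariant subsets of Banach spaces.
\emph{J. Math. Anal. Appl.} 509, 125945.

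Carvalho, A.N., Langa, J.A., \& Robinson, J.C. (2010) Finite-dimensional
global attractors in Banach spaces. \emph{J. Differential Equations}
249, 3099--3109.

Chepyzhov, V.V. \& Ilyin, A.A. (2004) On the fractal dimension of
invariant sets: applications to Navier--Stokes equations. \emph{Discrete
Contin. Dyn. Syst.} 10, 117--135.

Cohen, J.E. \& Newman, C.M. (1984) The stability of large random
matrices and their products. \emph{Ann. Probab.} 12, 283--310.

Constantin, P. \& Foias, C. (1985) Global Lyapunov exponents,
Kaplan--Yorke formulas and the dimension of the attractors for 2D
Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 38, 1--27.

Czaja, R. \& Sonner, S. (2025) A panoramic view of exponential
attractors. arXiv:2506.10388.

Douady, A. \& Oesterl\'e, J. (1980) Dimension de Hausdorff des
attracteurs. \emph{C. R. Acad. Sci. Paris S\'er. A} 290, 1135--1138.

Falconer, K. (2003) \emph{Fractal Geometry}, 2nd edition. Wiley.

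Farmer, J.D., Ott, E., \& Yorke, J.A. (1983) The dimension of chaotic
attractors. \emph{Physica D} 7, 153--180.

Gelfert, K. (2003) Maximum local Lyapunov dimension bounds the box
dimension. Direct proof for invariant sets on Riemannian manifolds.
\emph{Z. Anal. Anwend.} 22, 553--568.

Haagerup, U. \& Larsen, F. (2000) Brown's spectral distribution measure
for $R$-diagonal elements in finite von Neumann algebras. \emph{J.
Funct. Anal.} 176, 331--367.

Hu, W. \& Caraballo, T. (2023) Hausdorff and fractal dimensions of
attractors for functional differential equations in Banach spaces.
arXiv:2303.04094.

Hunt, B.R. (1996) Maximum local Lyapunov dimension bounds the box
dimension of chaotic attractors. \emph{Nonlinearity} 9, 845--852.

Ivanov, S.V. (2009) Volumes and areas of Lipschitz metrics. \emph{St.
Petersburg Math. J.} 20, 381--405.

John, F. (1948) Extremum problems with inequalities as subsidiary
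conditions. In \emph{Studies and Essays Presented to R. Courant},
Interscience, 187--204.

Mallet-Paret, J. (1976) Negatively invariant sets of compact maps and an
extension of a theorem of Cartwright. \emph{J. Differential Equations}
22, 331--348.

Ma\~n\'e, R. (1981) On the dimension of the compact invariant sets of
certain non-linear maps. \emph{Lecture Notes in Math.} 898, Springer,
230--242.

Pisier, G. (1989) \emph{The Volume of Convex Bodies and Banach Space
Geometry}. Cambridge University Press.

Rota, G.-C. \& Strang, G. (1960) A note on the joint spectral radius.
\emph{Indag. Math.} 22, 379--381.

Thieullen, P. (1992) Entropy and the Hausdorff dimension for
infinite-dimensional dynamical systems. \emph{J. Dynam. Differential
Equations} 4, 127--159.

Ullrich, M. (2024) Inequalities between $s$-numbers. arXiv:2405.05509.

Zelik, S. (2022) Attractors. Then and now. arXiv:2208.12101.

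\endgroup

\end{document}
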